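\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RRT}{\operatorname{RRT}}
\newcommand{\ta}{\mathtt{a}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{conjecture}{Conjecture}

\title{The repetition threshold for rich words over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\RRT(k)$ be the infimum of the critical exponents of the infinite rich words over $k$ letters. Its value is known for $k\leq 4$. Dvo\v{r}\'akov\'a and Pelantov\'a conjectured a formula for all $k$, according to which $\RRT(k)-2$ is asymptotic to $2^{1-k}$. In this article, we show that the formula is false for every $k\geq 1200$. We construct infinite rich words over $k$ letters with critical exponent at most $2+\theta^{-k+O(\sqrt{k})}$, where $\theta=\sqrt{2+\sqrt5}$ ($\approx 2.058$). The best previous upper bound was $2+O(1/k)$. We also prove an exponential lower bound, so that $\RRT(k)=2+2^{-\Theta(k)}$. The exact rate of convergence remains open.
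\end{abstract}

\section{Introduction}

The number of distinct nonempty palindromic factors of a finite word never exceeds its length~\cite{DJP01}. A finite word that meets this bound is called \emph{rich}, and an infinite word is rich when each of its finite factors is. The basic theory of these words is developed in~\cite{GJWZ09}.

A finite word $z$ with period $p$ is said to have \emph{exponent} $|z|/p$. It is a \emph{square} if $|z|=2p$, and an \emph{overlap} if $|z|=2p+1$. The \emph{critical exponent} of an infinite word is the supremum of the exponents of its factors, and the \emph{repetition threshold} of a class of infinite words is the infimum of their critical exponents. This notion goes back to Dejean~\cite{Dej72}. Vesti~\cite{V17} asked for the repetition threshold $\RRT(k)$ of the rich words over $k$ letters.

Three values are known. Currie, Mol, and Rampersad~\cite{CMR20} proved that $\RRT(2)=2+\sqrt2/2$, which had been conjectured by Baranwal and Shallit~\cite{BS19}. Currie, Mol, and Peltom\"aki~\cite{CMP25} found $\RRT(3)\approx 2.2588$, and Dvo\v{r}\'akov\'a, Mol, and Pelantov\'a~\cite{DMP26} recently found $\RRT(4)\approx 2.1197$. All three values fit the following formula, whose right-hand side is the asymptotic critical exponent of a morphic word $\mathbf{u}_{2k-1}$ studied in~\cite{DKP24}.

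\begin{conjecture}[Dvo\v{r}\'akov\'a and Pelantov\'a~\cite{DP25}]
For every $k\geq 2$, we have $\RRT(k)=1+1/(3-\Lambda_k)$, where $\Lambda_k$ is the root of $x^{k-1}(x-2)=1$ in the interval $(2,3)$.
\end{conjecture}

Much less is known for general $k$. We have $\RRT(k)\geq 2$ by a result of Pelantov\'a and Starosta~\cite{PS13}. The best upper bound is $\RRT(j+2^j)\leq 1+1/(3-\Lambda_{j+1})$, proved in~\cite{DP25}, which gives $\RRT(k)\leq 2+O(1/k)$. In this article, we show that $\RRT(k)$ tends to $2$ exponentially fast, and in fact exponentially faster than the conjecture predicts.

We now describe the construction. The reversal of a word $x$ is written $x^R$. Given a word $P$, a family of words $Y=(Y_c)$, and a word $u=c_1c_2\cdots c_l$ of indices, put
\[
P\star Y(u)=P\,Y_{c_1}\,P\,Y_{c_2}\,P\cdots P\,Y_{c_l}\,P .
\]
For a word $x$ over the positive integers, let $x^+$ be obtained by adding $1$ to every letter. Define $W_1=1$ and
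\[
W_{j+1}=1\,W_2^+\,1\,W_4^+\cdots 1\,W_e^+\,1\,W_j^+\,1\,W_e^+\,1\cdots W_4^+\,1\,W_2^+\,1,
\]
where $2,4,\dots,e$ are the positive even numbers less than $j$ (there are none if $j\leq 2$). Thus $W_2=121$, $W_3=12321$, and $W_4=123212343212321$. We will see that $|W_j|=2f_j-1$, where $f_j=F_{\lfloor 3j/2\rfloor}$ and $F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers. Write $W_j=p_j\,j\,p_j^R$, and put $D_j=p_j\,j\,j\,p_j^R$.

Fix $n\geq 2$, put $d=2n$, and fix $t$ with $1\leq t<d$. Our alphabet consists of the $2n+3$ letters $1,\dots,n,\ta,\bar1,\dots,\bar n,\bar\ta$, and $\#$. A bar over a word exchanges barred and unbarred letters and fixes $\#$. For $1\leq j\leq n$, define
\begin{equation}\label{base}
R_j=W_j,\qquad R_{n+j}=W_n\star X(W_j),\qquad\text{where } X_c=\ta\,D_{n+1-c}\,\ta .
\end{equation}
For $m\geq 0$ and $1\leq j\leq t$, define
\begin{equation}\label{rec}
R_{d+mt+j}=R_{d+mt}\star X^{(m)}(W_j),\qquad\text{where } X^{(m)}_c=\#\,\overline{R}_{(m+1)t+1-c}\,\# .
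\end{equation}
Each $R_{d+mt}$ is a proper prefix of $R_{d+(m+1)t}$, so these words converge to an infinite word $\mathbf{w}_{n,t}$.

\begin{theorem}\label{construction}
The word $\mathbf{w}_{n,t}$ is rich, and its critical exponent is at most $2+21\,(2f_t)^{1-\lfloor 2n/t\rfloor}$.
\end{theorem}

\noindent
Choosing $n$ and $t$ suitably gives the following.

\begin{theorem}\label{upper}
Let $\theta=\sqrt{2+\sqrt5}\approx 2.058$. Then $\RRT(k)\leq 2+\theta^{-k+O(\sqrt k)}$. Moreover, for every $k\geq 1200$,
\[
\RRT(k)<2+2^{-k}<1+\frac{1}{3-\Lambda_k}.
\]
\end{theorem}

\noindent
So the conjecture is false, as is the structural conjecture of~\cite{DMP26}, which implies it. For the lower bound, let $r(n)$ be the greatest length of a square-free rich word over $n$ letters. Vesti~\cite{V17} proved that $r(n)\leq 2.237^n$ for $n\geq 5$.

\begin{theorem}\label{lower}
For every $k\geq 3$,
\[
\RRT(k)\geq 2+\frac{2}{k\,(r(2k-1)+1)}>2+\frac{1}{k\cdot 5.01^k}.
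\]
\end{theorem}

The construction combines two earlier ideas. When $t=1$, the numbers $|R_i|+1$ satisfy the recurrence with characteristic polynomial $x^d-2x^{d-1}-1$, and \eqref{rec} is modelled on the word $\mathbf{u}_{2d-1}$ of~\cite{DKP24}. The gain for larger $t$ comes from Vesti's discovery that $r(n)$ grows faster than $2^n$. The words $W_j$ are a variant of his, and $p_6$ is one of his longest words on five letters, up to renaming. None of our proofs requires a computer.

\section{A family of rich words}

In this section, we prove that $\mathbf{w}_{n,t}$ is rich. We allow words to be bi-infinite as well as finite. A \emph{complete return} to a nonempty word $v$ is a word with exactly two occurrences of $v$, one as a prefix and one as a suffix. We use the following facts from~\cite{DJP01,GJWZ09}.
\begin{itemize}
\item A word is rich if and only if every complete return to a nonempty palindrome that occurs in it is a palindrome.
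\item A finite word is rich if and only if each nonempty prefix has a palindromic suffix that occurs only once in that prefix.
\item Factors and reversals of rich words are rich.
\end{itemize}
The second fact, applied to palindromic suffixes centred at the middle of the word, gives the following.

\begin{observation}\label{reflect}
Let $x$ be a finite word and $c$ a letter. If $x$ is rich and does not contain $c$, then $xcx^R$ is rich. If $xc$ is rich and does not contain $cc$, then $xccx^R$ is rich.
\end{observation}

We first give a condition under which $P\star Y(u)$ is rich. Let $P$ be a nonempty palindrome. A finite family $Y=(Y_a)_{a\in\Gamma}$ of distinct, possibly empty, palindromes is a \emph{$P$-family} if
\begin{itemize}
\item[(P1)] each $PY_aP$ is rich and contains exactly two occurrences of $P$; and
\item[(P2)] for $a\neq b$, every palindrome that occurs in both $PY_aP$ and $PY_bP$ occurs in their longest common prefix.
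\end{itemize}
Such families correspond to morphisms of class $P_{\mathrm{ret}}$~\cite{BPS11}, whose effect on richness is studied in~\cite{DoP20}. Condition (P2) is the \emph{compatibility} of~\cite{DMP26}, where it is shown to be necessary in recurrent rich words.

By (P1), no word $Y_aP$ is a prefix of another, and the only occurrences of $P$ in $P\star Y(u)$ are the displayed ones. Hence $P\star Y(u)$ is a palindrome exactly when $u$ is. The \emph{classes} of $Y$ are the nonempty sets of the form
\[
C(s)=\{a\in\Gamma : s\text{ is a prefix of }Y_aP\}.
\]
We say that a word $u$ \emph{respects} a set of letters $C$ if $y$ is a palindrome whenever $ayb$ is a factor of $u$ with $a,b\in C$ and one of the following holds:
\begin{itemize}
\item[(R1)] no letter of $y$ is in $C$; or
\item[(R2)] for some possibly empty palindrome $x$, the word $ayb$ has exactly two occurrences of words from $CxC$, one as a prefix and one as a suffix.
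\end{itemize}
By the criterion on complete returns, a rich word respects every singleton, and it respects its whole alphabet.

\begin{lemma}\label{coding}
Let $Y$ be a $P$-family. If $u$ is rich and respects every class of $Y$, then $P\star Y(u)$ is rich.
\end{lemma}

\begin{proof}
Let $v$ be a nonempty palindrome, and let $z$ be a complete return to $v$ occurring in $P\star Y(u)$.

Suppose first that $v$ contains $P$. Cutting $v$ at the first and last occurrences of $P$, we write $v=s^R(P\star Y(x))s$, where $x$ is a palindrome. If $s$ is empty, then $z=P\star Y(y)$, where $y$ is a letter or a complete return to $x$. If $s$ is nonempty, then the occurrences of $v$ correspond to the occurrences in $u$ of words from $C(s)xC(s)$, so $z=s^R(P\star Y(y))s$ with $y$ as in (R2). In both cases $y$ is a palindrome, and hence so is $z$.

Now suppose that $v$ does not contain $P$, so that each occurrence of $v$ lies in a displayed factor $PY_aP$. If $z$ also lies in one, then it is a palindrome by (P1). Otherwise $z$ contains $P$ with a letter on either side, so $v$ is not a factor of $P$. By (P2), all words $PY_aP$ that contain $v$ have the same shortest prefix $Ps$ ending in $v$, and their indices form the class $C(s)$. Thus $z$ runs from the last occurrence of $v$ in some $PY_aP$ to the first in some later $PY_bP$. It follows that $z=s^R(P\star Y(y))s$ with $y$ as in (R1), and $z$ is a palindrome.
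\end{proof}

A \emph{walk} is a word over the integers in which consecutive letters differ by~$1$.

\begin{lemma}\label{walk}
A rich walk respects every interval $C$ of integers.
\end{lemma}

\begin{proof}
In case (R1), either $y$ is empty, or the walk leaves and re-enters $C$ through the same endpoint. Then $ayb$ is a complete return to $a$.

In case (R2), suppose first that $x$ is nonempty, with first letter $c$. If both $c-1$ and $c+1$ are in $C$, then $y$ is a complete return to $x$. Otherwise $a=b$, and $ayb$ is a complete return to $axa$.

Now suppose that $x$ is empty. If $|y|=1$, there is nothing to prove. Otherwise $y$ begins and ends in $C$, but has no two consecutive letters in $C$. So $y$ begins at an endpoint $i$ of $C$, say the lower one, and never exceeds $i$. Then $ayb$ is a complete return to $i+1$.
\end{proof}

Most of our families will be of the following kind. A \emph{ladder} is a sequence $(Y_1,\dots,Y_l)$ of rich palindromes of strictly increasing lengths such that, for each $i<l$,
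\begin{itemize}
\item[(L1)] the longest common prefix of $Y_i$ and $Y_j$ is the same for all $j>i$; and
\item[(L2)] every palindrome that occurs in $Y_i$ and in some $Y_j$ with $j>i$ occurs in this common prefix.
\end{itemize}
The next observation follows directly from the definitions.

\begin{observation}\label{ladder}
\begin{enumerate}
\item If $h$ is a letter that does not occur in a ladder $(Y_1,\dots,Y_l)$, then the ladder is an $h$-family. Each of its classes is a singleton or has the form $\{i,\dots,l\}$.
\item If $a_1,\dots,a_l$ are distinct letters, then the words $a_1\cdots a_ia_i\cdots a_1$, for $0\leq i\leq l$, form a ladder. Every subsequence of a ladder is a ladder.
\item Let $(Y_1,\dots,Y_l)$ and $(Z_1,\dots,Z_{l'})$ be ladders. Suppose that $Y_l$ is a proper prefix of every $Z_j$, and that every palindrome occurring in some $Y_i$ and some $Z_j$ occurs in $Y_l$. Then $(Y_1,\dots,Y_l,Z_1,\dots,Z_{l'})$ is a ladder.
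\end{enumerate}
\end{observation}

We now establish the properties of the words $W_j$.

\begin{lemma}\label{W}
Let $j\geq 1$.
\begin{enumerate}
\item The word $W_j$ is a palindromic walk over $\{1,\dots,j\}$ of length $2f_j-1$. It begins with $1$, and contains $j$ only in the middle. The word $p_jj$ is a prefix of $p_{j+1}$.
\item The sequence $(W_1,\dots,W_j)$ is a ladder.
\item The word $W_j$ is square-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These statements follow by induction from the definition. For the length, use the identity $1+2(F_3+F_6+\cdots+F_{3l})=F_{3l+2}$. For the last statement, note that $p_{j+1}=1W_2^+\cdots 1W_e^+1p_j^+$. When $j$ is odd, $p_{j+2}$ is obtained from this word by replacing $p_j^+$ with $p_{j+1}^+$. When $j$ is even, it is obtained by replacing $p_j^+$ with $W_j^+1p_{j+1}^+$.

It follows that every $p_jj$ is a prefix of
\[
\mathbf{v}=1\,W_2^+\,1\,W_4^+\,1\,W_6^+\,1\cdots,
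\]
and that the first $j$ in $\mathbf{v}$ is at position $f_j$. We call the factors $W_2^+,W_4^+,\dots$ the \emph{blocks} of $\mathbf{v}$.

(2) The word $W_i$ does not contain $i+1$. So a common prefix of $W_i$ with $\mathbf{v}$, or with $W_j$ for $j>i$, is a prefix of $p_{i+1}$. This gives (L1). For (L2), we prove the following by induction on $i$.
\begin{itemize}
\item[$(*)$] If a nonempty central factor $q$ of $W_i$ occurs in $\mathbf{v}$, then it occurs centred at the first $i$ of $\mathbf{v}$.
\end{itemize}
Note that such an occurrence ends a common prefix of $W_i$ and $\mathbf{v}$, so it lies in $p_{i+1}$.

The case $i=1$ is trivial. Let $q$ be a central factor of $W_{i+1}$ that occurs in $\mathbf{v}$. If $q$ contains $1$, then it contains $1W_i^+1$. So $i$ is even and $q$ is centred on the block $W_i^+$, whose middle letter is the first $i+1$ of $\mathbf{v}$. Otherwise $q=q_0^+$, where $q_0$ is a central factor of $W_i$. If $i$ is even, then $q$ occurs at the centre of the block $W_i^+$, as required. If $i$ is odd, then $q_0$ occurs in some $W_l$ with $l>i$ even, hence in $p_l$ and in $\mathbf{v}$. By induction, $q_0$ occurs in $p_{i+1}$ centred at the first $i$. The first block that contains $i+1$ is $W_{i+1}^+$, so $(*)$ follows.

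Now let $q$ be a palindrome occurring in $W_i$ and $W_j$, where $i<j$. If $q$ does not contain $i$, then it occurs in $p_i$. Otherwise $q$ is a central factor of $W_i$ that occurs in $p_j$, and $(*)$ places it in the common prefix of $W_i$ and $p_{i+1}$. This gives (L2).

It remains to prove richness. If $W_1,\dots,W_j$ are rich, then $(W_2^+,W_4^+,\dots,W_e^+,W_j^+)$ is a ladder. Renumbering it as $(Y_1,\dots,Y_l)$, we have $W_{j+1}=1\star Y(12\cdots l\cdots 21)$. This word is rich by Observation~\ref{ladder}(1) and Lemmas~\ref{coding} and~\ref{walk}.

(3) Suppose that $W_1,\dots,W_j$ are square-free and that $W_{j+1}$ contains a square $xx$. This square does not contain $j+1$, so we may assume that it lies in $p_{j+1}$. By the induction hypothesis, $x$ contains $1$. Since the blocks of $\mathbf{v}$ are distinct, $x$ contains $1$ only once. So $x=s1s'$, where $s's$ is a block $W_{2l}^+$. The word $s$ is a suffix of the preceding block (and is empty if $l=1$), while $s'$ is a prefix of the following block. By the bound on common prefixes in (2),
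\[
|s|+|s'|\leq (f_{2l-1}-1)+(f_{2l+1}-1)=F_{3l-2}+F_{3l+1}-2=2F_{3l}-2<|W_{2l}|,
\]
which is a contradiction.
\end{proof}

The next lemma is our means of producing new ladders.

\begin{lemma}\label{extend}
Let $X=(X_0,\dots,X_l)$ be a $P$-family whose classes are intervals. Suppose that $X_0=\pi h\pi^R$, where the letter $h$ does not occur in $P,\pi,X_1,\dots,X_l$. Then the words $Z_j=\pi^R(P\star X(W_j))\pi$, for $1\leq j\leq l$, form a ladder.
\end{lemma}

\begin{proof}
The walk $T=0W_10W_2\cdots 0W_l0$ equals $0\star W(12\cdots l)$, so it is rich by Lemmas~\ref{coding}, \ref{walk}, and~\ref{W}. By Lemmas~\ref{coding} and~\ref{walk} again, $P\star X(T)$ is rich, and hence so is its factor $hZ_1hZ_2\cdots hZ_lh$. In particular, each $Z_j$ is a rich palindrome. The lengths increase because $W_{j+1}$ is obtained from $W_j$ by inserting letters.

Let $i<j$. The word $W_j$ begins with $p_{i+1}(i+1)$, and neither this word nor $W_i0$ is a prefix of the other. So the longest common prefix of $\pi^R(P\star X(W_i0))$ and $\pi^R(P\star X(W_j0))$ does not depend on $j$. These two words begin with $Z_ih$ and $Z_jh$, respectively, which gives (L1).

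For (L2), let $v$ be a nonempty palindrome occurring in $Z_i$, and let $j>i$ be least such that $v$ occurs in $Z_j$. Let $s$ and $s'$ be the shortest prefixes of $Z_i$ and $Z_j$ that end in $v$. Then $s^RhZ_{i+1}h\cdots Z_{j-1}hs'$ is a complete return to $v$, so it is a palindrome. Hence $s=s'$.
\end{proof}

\begin{lemma}\label{baseladder}
The sequence $(R_1,\dots,R_d)$ is a ladder.
\end{lemma}

\begin{proof}
Put $H=W_n$ and $X_0=\#$, and let $X_1,\dots,X_n$ be as in~\eqref{base}. We check that $X$ is an $H$-family. The word $H\#H$ is rich. For $c\geq 1$ and $i=n+1-c$, the word $H\ta p_ii$ is a prefix of the rich word $H\ta H$ and does not contain $ii$, so $HX_cH$ is rich by Observation~\ref{reflect}. Since $H$ has no double letter and is longer than $p_ii$, it does not occur in $D_i$. So (P1) holds.

A factor common to $H\#H$ and $HX_cH$ lies in $H$. For $1\leq c'<c$, a palindrome common to $HX_cH$ and $HX_{c'}H$ does not contain $ii$, so it occurs in the common prefix $H\ta p_ii$. So (P2) holds. The classes are $\{0,\dots,n\}$, singletons, and sets $\{1,\dots,c\}$.

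By Lemma~\ref{extend}, with $\pi$ empty, $(R_{n+1},\dots,R_{2n})$ is a ladder. Each of its words has $H$ as a proper prefix. A palindrome that occurs in one of them and in some $W_i$ contains neither $\ta$ nor a double letter, so it occurs in $H$. Now apply Observation~\ref{ladder}(3).
\end{proof}

We now turn to the recursion~\eqref{rec}. A \emph{zigzag} is a bi-infinite word over a finite subset of $\{1,2,\dots\}\cup\{\bar1,\bar2,\dots\}$ in which barred and unbarred letters alternate. A zigzag is \emph{tame} if it is rich and respects all sets $\{i,i+1,\dots\}$ and $\{\bar i,\overline{i+1},\dots\}$. Take new letters $z_i$ and $\bar z_i$ for $i\geq1$, and put
\[
Q_i=z_1\cdots z_iz_i\cdots z_1,\qquad Q_{\bar i}=\bar z_1\cdots \bar z_i\bar z_i\cdots \bar z_1,\qquad \Theta(u)=\#\star Q(u).
\]

\begin{lemma}\label{tame}
Let $u$ be a zigzag.
\begin{enumerate}
\item Let $(Y_i)$ and $(Y_{\bar i})$ be ladders over disjoint alphabets, not both containing the empty word, and indexed by intervals that cover the letters of $u$. Let $h$ be a letter in neither alphabet. If $u$ is tame, then $h\star Y(u)$ is rich.
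\item If $\Theta(u)$ is rich, then $u$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two ladders together form an $h$-family. Each class is the whole index set or a class of one of the ladders, so Lemma~\ref{coding} applies.

(2) If $y$ is a complete return to a palindrome $x$ in $u$, then $\Theta(y)$ is a complete return to $\Theta(x)$. So $u$ is rich. Let $C=\{i,i+1,\dots\}$ and $s=z_1\cdots z_i$. The word $s^R\Theta(y)s$ is a complete return to $z_i$ in case (R1), and to $s^R\Theta(x)s$ in case (R2). Either way, $y$ is a palindrome. The barred sets are handled in the same way.
\end{proof}

For $b\geq 0$ and $g\geq 1$, define a morphism $\psi_{b,g}$ as follows. If $1\leq j\leq t$ and $W_j=c_1c_2\cdots c_l$, then
\[
\psi_{b,g}(g+j)=g\ \ \overline{b+t+1-c_1}\ \ g\ \ \overline{b+t+1-c_2}\ \ g\cdots g\ \ \overline{b+t+1-c_l}\ \ g .
\]
All other letters are fixed. Define $\bar\psi_{b,g}$ by exchanging the roles of barred and unbarred letters.

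\begin{lemma}\label{step}
Let $u$ be a tame zigzag whose unbarred letters are at most $g+t$, and whose barred letters $\bar i$ all satisfy $i>b+t$. Then $\psi_{b,g}(u)$ is a tame zigzag. The symmetric statement holds for $\bar\psi_{b,g}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tame}(2), it suffices to show that $\Theta(\psi_{b,g}(u))$ is rich. Put $h=\bar z_{b+t+1}$, $\pi=\bar z_1\cdots\bar z_{b+t}$, and $P=\#Q_g\#$. Put $X_0=\pi h\pi^R$, and $X_c=Q_{\overline{b+t+1-c}}$ for $1\leq c\leq t$.

The letter $h$ occurs twice in $Q_{\bar i}$ when $i>b+t$, and in no other word of the family $Q$. Cutting at the occurrences of $h$, we obtain $\Theta(\psi_{b,g}(u))=h\star Y(u)$, where
\begin{align*}
Y_{\bar i}&=\bar z_{b+t+2}\cdots\bar z_i\bar z_i\cdots\bar z_{b+t+2} &&\text{for } i>b+t \text{ (empty if $i=b+t+1$)},\\
Y_i&=\pi^R\#Q_i\#\pi &&\text{for } 1\leq i\leq g,\\
Y_{g+j}&=\pi^R(P\star X(W_j))\pi &&\text{for } 1\leq j\leq t.
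\end{align*}
By Observation~\ref{ladder}(2), each of the first two lines gives a ladder.

For the third line, we check that $X$ is a $P$-family. Each $PX_cP$ is rich by Observation~\ref{reflect}, and $P$ shares no letter with $X_c$, so (P1) holds. If $c'<c$ and $i=b+t+1-c$, then a palindrome common to $PX_cP$ and $PX_{c'}P$ does not contain $\bar z_i\bar z_i$. It therefore occurs in the common prefix $P\bar z_1\cdots\bar z_i$, so (P2) holds. The classes are singletons and sets $\{0,\dots,c\}$. By Lemma~\ref{extend}, the third line gives a ladder.

Since $W_j$ begins with $1$ and $X_1=\pi\pi^R$, the word $Y_g$ is a proper prefix of each $Y_{g+j}$. For $i<g$, a nonempty palindrome in $Y_i$ is either a letter of $Y_g$ or contains $z_iz_i$, and $z_iz_i$ occurs in no $Y_{g+j}$. By Observation~\ref{ladder}(3), the sequence $(Y_1,\dots,Y_{g+t})$ is a ladder. Its alphabet is disjoint from that of the words $Y_{\bar i}$, so $h\star Y(u)$ is rich by Lemma~\ref{tame}(1).
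\end{proof}

We can now prove the first half of Theorem~\ref{construction}.

\begin{lemma}\label{rich}
The word $\mathbf{w}_{n,t}$ is rich.
\end{lemma}

\begin{proof}
Fix $\ell\geq 0$ and put $N=d+\ell t$. The zigzag $u_\ell=\cdots N\bar NN\bar N\cdots$ is rich. It has only one letter of each kind, so it is tame. For $m=\ell-1,\dots,1,0$, put
\[
u_m=\bar\psi_{mt,\,d+mt}\bigl(\psi_{mt,\,d+mt}(u_{m+1})\bigr).
\]
By downward induction, the letters $i$ and $\bar i$ of $u_m$ satisfy $mt<i\leq d+mt$. Since $d>t$, Lemma~\ref{step} applies to both morphisms at every stage, so each $u_m$ is tame.

Write $R_{\bar i}=\overline{R}_i$. By~\eqref{rec}, the word
\begin{equation}\label{levels}
\mathbf{x}_\ell=\#\star R(u_m)=\cdots\#R_N\#\overline{R}_N\#R_N\#\overline{R}_N\cdots
\end{equation}
is the same for all $m$. Taking $m=0$, we see from Lemmas~\ref{baseladder} and~\ref{tame}(1) that $\mathbf{x}_\ell$ is rich. So $R_{d+\ell t}$ is rich for every $\ell$.
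\end{proof}

\section{The repetition threshold}

In this section, we bound the critical exponent of $\mathbf{w}_{n,t}$, and then prove Theorems~\ref{upper} and~\ref{lower}. We start with the words that do not contain $\#$.

\begin{lemma}\label{overlapfree}
The words $R_1,\dots,R_d$ contain no overlap.
\end{lemma}

\begin{proof}
The words $W_i$ are square-free by Lemma~\ref{W}. An overlap in $D_i$ cannot contain the letter $i$, whose only two occurrences are adjacent. It would therefore lie in $p_i$ or $p_i^R$, which is impossible.

So suppose that $R_{n+j}$ contains an overlap $z$ with period $p$. Then $z$ contains $\ta$, say $q$ times per period. The letters $\ta$ cut $R_{n+j}$ into pieces, which are alternately $H=W_n$ and words $D_i$. The sequence of pieces is square-free, because $W_j$ is. Hence $z$ contains only $2q$ letters $\ta$, and
\[
z=s\,\ta B_1\ta B_2\cdots\ta B_{2q-1}\ta\, s',
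\]
where the $B_i$ are pieces and $B_i=B_{i+q}$ for $0<i<q$. Here $s$ is a suffix of $B_q$ and of the preceding piece $B_0$, while $s'$ is a prefix of $B_q$ and of the following piece $B_{2q}$. Since $|z|=2p+1$, we have $|s|+|s'|=|B_q|+1$. Since the sequence of pieces is square-free, neither $B_0$ nor $B_{2q}$ equals $B_q$.

A common prefix or suffix of $D_i$ and a different piece does not contain $ii$, so it has length at most $f_i=|D_i|/2$. This rules out $B_q=D_i$. So $B_q=H$, the pieces $B_0$ and $B_{2q}$ are words $D_i$, and $q$ is odd. If $q>1$, then $B_1=B_{q+1}$ contradicts the alternation of the pieces, so $q=1$. But then $B_0\neq B_2$, and $|s|+|s'|\leq f_n+f_{n-1}\leq|H|$, a contradiction.
\end{proof}

Put $\lambda_i=|R_i|+1$. This sequence is strictly increasing, by Lemma~\ref{baseladder} and because $W_{j+1}$ is obtained from $W_j$ by inserting letters. Put $\rho_0=0$ and $\rho_m=\lambda_t+\lambda_{2t}+\cdots+\lambda_{mt}$.

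\begin{lemma}\label{excess}
Suppose that $\mathbf{w}_{n,t}$ has a factor $z$ with period $p$ and length $2p+e$, where $e\geq 1$. Then for some $m\geq 0$ we have $p\geq\lambda_{d+mt}$ and $e\leq 2\rho_{m+1}$.
\end{lemma}

\begin{proof}
Choose $\ell$ so that $z$ occurs in $R_{d+\ell t}$, and fix an occurrence of $z$ inside a displayed copy of this word in $\mathbf{x}_\ell$. For $0\leq m\leq\ell$, call the positions of the displayed letters $\#$ in the factorization $\#\star R(u_m)$ of~\eqref{levels} the \emph{$m$-cuts}. Call the words between them the \emph{$m$-blocks}. The $m$-blocks are alternately of the forms $R_i$ and $\overline{R}_i$, which begin with $1$ and $\bar 1$, respectively. By downward induction on $m$, one of any two consecutive $m$-blocks has index $d+mt$.

Call an $m$-block \emph{small} if its index is at most $(m+1)t$. For $m<\ell$, an $m$-cut is an $(m+1)$-cut exactly when it borders no small $m$-block, that is, when no other $m$-cut lies within distance $\lambda_{(m+1)t}$ of it. The $0$-cuts are all the occurrences of $\#$. By induction, whether a position is an $m$-cut is determined by the letters within distance $\rho_m$ of it. So if $I_m$ denotes the interval occupied by $z$, with $\rho_m$ positions removed from each end, then the $m$-cuts in $I_m$ repeat with period $p$.

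By Lemma~\ref{overlapfree}, the interval $I_0$ contains a $0$-cut, while $I_\ell$ contains no $\ell$-cut. Let $m<\ell$ be greatest such that $e>2\rho_m$ and $I_m$ contains an $m$-cut. Then $|I_m|>2p$, and any $p$ consecutive positions of $I_m$ contain the same number $q\geq1$ of $m$-cuts. The first $m$-cut in $I_m$ and the one $p$ positions later are followed by the same letter, so $q$ is even. One of the $q$ blocks between these two cuts has index $d+mt$. Hence $p\geq\lambda_{d+mt}$.

Suppose that $e>2\rho_{m+1}$. Then $|I_{m+1}|>2p$, so $I_{m+1}$ contains at least $2q$ of the $m$-cuts. By the choice of $m$, it lies inside a single $(m+1)$-block. Up to bars, this block must be $R_{d+mt}\star X^{(m)}(W_j)$ for some $j$, and its small $m$-blocks spell out $W_j$. Each $m$-cut in $I_{m+1}$ borders a small $m$-block, and both cuts of that block lie in $I_m$. We thus find $q$ consecutive small blocks whose cuts lie in $I_m$. A shift by $p$ advances by $q$ cuts, so it carries the first $q/2$ of these blocks onto the last $q/2$. This gives a square in $W_j$, contrary to Lemma~\ref{W}.
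\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
Richness is Lemma~\ref{rich}. Put $M=2f_t$ and $K=\lfloor d/t\rfloor$. We have $f_{j+4}=4f_{j+2}+f_j$ and $\theta^4=4\theta^2+1$. Checking $j=1,2,3,4$, we obtain
\begin{equation}\label{fib}
\tfrac23\,\theta^j\leq 2f_j\leq\theta^j\qquad\text{for all } j\geq1.
\end{equation}
For $j\leq n$, equation~\eqref{base} gives $\lambda_j=2f_j$ and $2f_j\lambda_n\leq\lambda_{n+j}\leq 2f_j(2\lambda_n+1)$. Since $\lambda_n\geq 4$, it follows that $\lambda_i\leq\frac94\theta^i$ for all $i\leq d$, and that $\lambda_d\geq\frac49\theta^d$. Equation~\eqref{rec} gives $\lambda_{d+(m+1)t}\geq M\lambda_{d+mt}$ for all $m\geq 0$.

Let $1\leq j\leq m+1$. If $j\leq K$, then since $\theta^t\geq M$,
\[
\frac{\lambda_{jt}}{\lambda_{d+mt}}\leq\frac{81}{16}\,\theta^{jt-d}M^{-m}\leq\frac{81}{16}\,M^{j-K-m}.
\]
If $j>K$, then $\lambda_{jt}\leq\lambda_{d+(j-K)t}\leq M^{j-K-m}\lambda_{d+mt}$, so the same bound holds. Summing over $j$ and using $M\geq 2$, we find
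\[
\frac{2\rho_{m+1}}{\lambda_{d+mt}}\leq \frac{81}{4}\,M^{1-K}<21\,M^{1-K}.
\]
The bound on the critical exponent now follows from Lemma~\ref{excess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Take $n=\lfloor (k-3)/2\rfloor$, so that $\mathbf{w}_{n,t}$ uses at most $k$ letters. Then $2n\geq k-4$, and $\lfloor 2n/t\rfloor\geq (k-3)/t-1$. By Theorem~\ref{construction},
\begin{equation}\label{general}
\RRT(k)\leq 2+21\,(2f_t)^{2-(k-3)/t}\qquad\text{for } 1\leq t<2n.
\end{equation}
For large $k$, take $t=\lceil\sqrt k\,\rceil$. By~\eqref{fib},
\[
\RRT(k)-2\leq 21\,(3/2)^{k/t}\,\theta^{2t+3-k}=\theta^{-k+O(\sqrt k)}.
\]

Now let $k\geq 1200$ and take $t=8$, so that $2f_t=288=2^8\cdot\frac98$. Since $21<2^5$ and $(9/8)^6>2$, inequality~\eqref{general} gives
\[
\RRT(k)-2\leq 21\cdot 2^{19-k}\,(9/8)^{-(k-19)/8}<2^{24-k-(k-19)/48}<2^{-k}.
\]
Finally, the function $x^{k-1}(x-2)$ is increasing for $x\geq 2$, and its value at $2+2^{-k}$ is $\frac12(1+2^{-k-1})^{k-1}<1$. So $\Lambda_k>2+2^{-k}$, and
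\[
1+\frac1{3-\Lambda_k}=2+\frac{\Lambda_k-2}{3-\Lambda_k}>2+2^{-k}.\qedhere
\]
\end{proof}

For the lower bound, we reduce overlap-free words to square-free ones. The first step below extends Vesti's observation~\cite{V17} that the middle letter of a square-free rich palindrome occurs only once. The second is the argument behind the Compatibility Lemma of~\cite{DMP26}.

\begin{lemma}\label{short}
An overlap-free rich word $w$ over $k$ letters has length at most $k\,(r(2k-1)+1)$.
\end{lemma}

\begin{proof}
Fix a letter $a$ of $w$. Every complete return to $a$ in $w$ is a palindrome. Call its central factor of length $1$ or $2$ its \emph{centre}. The centre is a letter other than $a$ or a double letter, so there are at most $2k-1$ possible centres.

A complete return to $a$ contains its centre $c$ only once. Otherwise, let the next occurrence of $c$ lie $p$ positions to the right of the central one. The resulting complete return to $c$ is a palindrome, so by symmetry it also occurs $p$ positions to the left. This gives a factor of length $2p+|c|$ with period $p$, and hence an overlap.

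We claim that the centre $c$ determines the complete return. This is clear for $c=aa$. For any other $c$, take two complete returns to $a$ that contain $c$, with no such return between them. Let $as$ and $as'$ be their shortest prefixes ending in $c$. Then $w$ contains a complete return to $c$ that begins with $s^Ra$ and ends with $as'$, so $s=s'$. Hence all complete returns to $a$ that contain $c$ have the same shortest prefix ending in $c$. If $c$ is the centre, then this prefix determines the whole palindrome, proving the claim.

The factor of $w$ from the first $a$ to the last therefore has the form $a\star Y(u)$, where $Y$ is a family of at most $2k-1$ distinct palindromes not containing $a$. A square in $u$ would give an overlap in $w$. A complete return $y$ to a palindrome $x$ in $u$ gives a complete return $a\star Y(y)$ to $a\star Y(x)$, so $y$ is a palindrome. Thus $u$ is square-free and rich, and $a$ occurs at most $r(2k-1)+1$ times in $w$.
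\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $N=k\,(r(2k-1)+1)$. By Lemma~\ref{short}, every rich word of length $N+1$ over $k$ letters contains an overlap. Its period is at most $N/2$, so its exponent is at least $2+2/N$. The second inequality follows from Vesti's bound $r(2k-1)\leq 2.237^{2k-1}$, since $2.237^2<5.01$.
\end{proof}

\section{Future Prospects}

We have not determined $\RRT(k)$ for any $k\geq 5$, and our two bounds do not match. They show that every limit point of $(\RRT(k)-2)^{-1/k}$ lies between $2.058$ and $5.01$. Does this sequence converge, and how is its limit related to the growth rate of $r(n)$? The latter is itself unknown~\cite{V17}.

The least $k$ for which the formula of Dvo\v{r}\'akov\'a and Pelantov\'a fails lies between $5$ and $1200$. Our constants are far from optimal, and we expect the first failure to occur much earlier than $1200$.

\end{document}
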